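\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HC}{\texttt{HC}}
\newcommand{\HP}{\texttt{HP}}

\title{On a Traveling Salesman Problem for Points in a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a convex body in a $k$-dimensional normed space, and let $c(K)$ be the least number such that every finite subset of $K$ has a tour $x_1,\ldots,x_n$ with $\left(\sum_i \|x_i-x_{i+1}\|^k\right)^{1/k}\le c(K)$. This constant has been studied for the Euclidean cube since the work of Bollob\'as and Meir (1992). We show that for every norm and every convex body,
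\[ c(K)=(1+o_k(1))\sup_{0<t\le\diam K} t\,P(K,t)^{1/k}, \]
where $P(K,t)$ is the largest number of points of $K$ at mutual distance at least $t$, and the error term depends only on $k$. Thus packings are asymptotically the worst instances.

For all sufficiently large $k$ we also answer a question of Balogh, Clemen and Dumitrescu: every finite set of Euclidean diameter at most $1$ in $\RR^k$ has a tour with $\sum_i|x_i-x_{i+1}|^k\le k+1$, and the vertex set of a regular unit simplex is the only extremal set. For an arbitrary norm we obtain the bound $(2+o_k(1))2^k$, which is optimal up to the factor $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Any finite set in the unit square can be visited by a tour whose squared edge lengths add up to at most $4$; this is a theorem of Newman~\cite[Problem~57]{New82}. Answering a question of Meir~\cite{Mei87}, Bollob\'as and Meir~\cite{BM92} showed that in the cube $[0,1]^k$ the sum of the $k$-th powers of the edge lengths can likewise be bounded independently of the number of points. Here we study the same problem for an arbitrary convex container and an arbitrary norm.

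Let $\|\cdot\|$ be a norm on $\RR^k$ with closed unit ball $B$. We write $|\cdot|$ for a Euclidean norm. The length of an edge $e=xy$ is $\|e\|=\|x-y\|$, and the \emph{unscaled} and \emph{scaled} costs of a graph $G$ on a finite set $X\subset\RR^k$ are
\[ S_k(G)=\sum_{e\in G}\|e\|^k \quad\text{and}\quad s_k(G)=S_k(G)^{1/k}. \]
Let $S_k^{\HC}(X)$ and $S_k^{\HP}(X)$ be the least unscaled costs of a Hamiltonian cycle and a Hamiltonian path on $X$. A cycle on two points is a doubled edge, and a cycle on one point has cost $0$. For a compact convex set $K$, let $S_k^{\HC}(K)$ be the supremum of $S_k^{\HC}(X)$ over finite $X\subseteq K$, and let $s_k^{\HC}(K)$ be its $k$-th root.

For the Euclidean cube, Bollob\'as and Meir proved $s_k^{\HC}\le 9(2/3)^{1/k}\sqrt k$ and conjectured that two opposite vertices are the worst instance. Balogh, Clemen and Dumitrescu~\cite{BCD24} found a counterexample for $k=3$ and lowered the upper bound to $(2.91+o_k(1))\sqrt k$. Gordeev then proved the conjecture asymptotically.

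\begin{theorem}[Gordeev~\cite{Gor26}]\label{thm:gordeev}
For the Euclidean norm, $S_k^{\HC}([0,1]^k)=(2+o_k(1))\,k^{k/2}$.
\end{theorem}

For other containers and norms, a diametral pair need not be extremal. The last question in~\cite{BCD24} concerns all Euclidean containers at once. It asks whether, among sets of diameter at most $1$, the regular unit simplex maximizes $S_k^{\HC}$ and $S_k^{\HP}$, with values $k+1$ and $k$.

The simplex, the diagonal of the cube and the counterexample for $k=3$ are all packings. Call a set \emph{$t$-separated} if its points are at mutual distance at least $t$. Let $P(K,t)$ be the largest size of a $t$-separated subset of $K$, and put
\[ \Pi(K)=\sup_{0<t\le\diam K} t^k P(K,t). \]
A tour through $n\ge2$ points of a $t$-separated set costs at least $nt^k$, so $S_k^{\HC}(K)\ge\Pi(K)$.

\paragraph{Background and related work.}
Worst-case bounds for the ordinary length of a tour go back to Few~\cite{Few55} for the cube and Moran~\cite{Mor84} for sets of bounded diameter. Sums of powers of lengths arise as energy costs in wireless networks~\cite{FLLN11}.

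It is well known that a greedy path has fewer than $P(K,t)$ edges of length at least $t$. This bounds the sum of $\alpha$-th powers by $\int \alpha t^{\alpha-1}P(K,t)\,dt$. For $\alpha=k$ and a body $K$ with interior points, the integral diverges at $0$. The difficulty is therefore to control infinitely many scales at once.

The papers~\cite{BM92,BCD24} do so by converting spanning trees into cycles with Sekanina's theorem~\cite{Sek60}, which loses a factor of order $3^k$. Gordeev avoids the conversion. He takes a cycle with least sum of squared lengths and shows that balls centered at the midpoints of its edges overlap little. His argument relies on inner products. In a Euclidean ball of radius $\rho$ it gives $S_k^{\HC}\le 2\mathrm e(k+1)(2\rho)^k$, and so, by Jung's theorem, it gives $2\mathrm e(k+1)2^{k/2}$ for sets of diameter $1$. We know of no earlier subexponential bound for such sets.

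\paragraph{Our results.}
The main theorem says that the packing lower bound is always asymptotically correct.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $k_0$ such that for every $k\ge k_0$, every norm on $\RR^k$ and every compact convex set $K$ with more than one point,
\[ \Pi(K)\le S_k^{\HC}(K)\le \exp\bigl(C\sqrt k\log k\bigr)\,\Pi(K). \]
Consequently, $s_k^{\HC}(K)=\left(1+O\left(\frac{\log k}{\sqrt k}\right)\right)\Pi(K)^{1/k}$.
\end{theorem}

In the Euclidean case the method leads to an exact result, which answers the question from~\cite{BCD24} in all large dimensions.

\begin{theorem}\label{thm:simplex}
There is an integer $k_0$ such that for every $k\ge k_0$, every finite set $X\subset\RR^k$ of Euclidean diameter at most $1$ satisfies
\[ S_k^{\HP}(X)\le k \quad\text{and}\quad S_k^{\HC}(X)\le k+1. \]
In each inequality, equality holds if and only if $X$ is the vertex set of a regular $k$-simplex of edge length $1$.
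\end{theorem}

In any norm, an equilateral set has at most $2^k$ points (Petty~\cite{Pet71}). Tours obey nearly the same bound.

\begin{theorem}\label{thm:norms}
For every norm on $\RR^k$, every finite set $X$ of diameter at most $1$ satisfies $S_k^{\HC}(X)\le(2+o_k(1))\,2^k$, where the error term depends only on $k$. The set $\{0,1\}^k$ in the maximum norm has $S_k^{\HC}=2^k$.
\end{theorem}

All three theorems rest on Lemma~\ref{lem:short}, which bounds the total cost of the short edges by the packing density of the norm. As in~\cite{Gor26}, we use a cycle that is optimal for an exponent smaller than $k$. The new step is to delete all edges of one scale in a large window and to push the loose ends toward a common point, using rotations in the manner of P\'osa~\cite{Pos76}. By optimality, enough ends must get stuck, and each of them faces a half-ball that is free of much shorter edges. The long edges are handled by the greedy algorithm of~\cite{BCD24}.

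From now on $k$ is sufficiently large, and all thresholds and implied constants are absolute. We have not computed $k_0$.

\section{Hamiltonian cycles: the short edges}\label{sec:short}

\subsection{Preparation: packing density}

Let $\delta$ be the supremum of the upper densities, in points per unit volume, of $1$-separated subsets of $\RR^k$. Thus $\delta\vol(\frac12B)$ is the density of a densest packing by translates of $B$. We use the standard estimates
\begin{equation}\label{eq:delta}
1\le\delta\vol(B)\le2^k \quad\text{and}\quad \delta\vol(K)\le t^kP(K,t)\quad (t>0).
\end{equation}
The lower bound comes from a maximal $1$-separated set, and the last inequality from averaging over the translates of $K$. We also use the isodiametric inequality $\vol(A)\le(\diam A)^k\vol(\frac12B)$. It holds in every norm, by the Brunn--Minkowski inequality applied to $A-A$. For this and the other classical facts on convex bodies used below, see~\cite{Sch14}.

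For a vector $u\ne0$ let $B_u=\{h:\|h\|<1,\ \langle h,u\rangle\ge0\}$ be the corresponding half-ball. The next lemma is an instance of the deletion method.

\begin{lemma}\label{lem:half}
If $Y$ is finite and $t$-separated, then $t^k|Y|\le4\delta\vol(Y+tB_u)$.
\end{lemma}
\begin{proof}
We may assume that $t=1$ and $Y\ne\emptyset$. Put $U=Y+B_u$. In the torus $\RR^k/L\mathbb Z^k$, with $L$ large, choose $m=\lfloor L^k/(2\vol U)\rfloor$ independent uniform points $z_1,\ldots,z_m$. Delete a point of $Y+z_i$ if it lies in $U+z_j$ for some $j\ne i$. Each point is deleted with probability at most $1/2$.

If two points of different translates are at distance less than $1$, then one of them lies in the half-ball of the other and is deleted. So the survivors lift to a periodic $1$-separated set, and $\delta\ge m|Y|/(2L^k)$. Now let $L\to\infty$.
\end{proof}

\subsection{Rerouting an optimal cycle}

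By John's theorem we may choose the Euclidean norm so that
\[ \|x\|\le|x|\le\sqrt k\,\|x\|\qquad(x\in\RR^k). \]
We write $D(x,\rho)$ for the Euclidean ball with center $x$ and radius $\rho$. Distances refer to $\|\cdot\|$ unless they are called Euclidean. Set
\[ \eps=\frac{\log k}{\sqrt k},\qquad \eta=k^{-5},\qquad R=k^{10},\qquad p=16\sqrt k,\qquad M=(4R)^p. \]
Logarithms are natural. Note that $(1-\eps)^p\le k^{-16}$ and $M=\exp(O(\sqrt k\log k))$.

Let $X$ be a finite set with $|X|\ge3$, and let $H$ be a Hamiltonian cycle on $X$ that minimizes $\sum_{e\in H}\|e\|^p$. For $t>0$, let $F_t$ be the set of edges of $H$ with length in $[t,(1+1/k)t)$. An edge of $H$ is \emph{$t$-tiny} if its length is at most $\eta t$. A point of $\RR^k$ is \emph{$t$-bare} if no $t$-tiny edge has an endpoint within distance $\eta t$ of it. Let $Z_t$ be the set of $t$-bare points within distance $3Rt$ of an endpoint of an edge in $F_t$.

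\begin{lemma}\label{lem:reroute}
For every $t>0$ we have $t^k|F_t|\le M^3\delta\vol(Z_t)$.
\end{lemma}
\begin{proof}
By scaling we may assume that $t=1$. Let $Z$ be the set of all bare points. For $w\in\RR^k$, let $r=r(w)$ be the number of edges of $F_1$ with both endpoints in $D(w,R)$, and put
\[ W=D(w,(1+3/k)R),\qquad v=v(w)=\vol(Z\cap W). \]
We claim that
\begin{equation}\label{eq:window}
r\le3M^2\delta v.
\end{equation}
The lemma follows by integrating~\eqref{eq:window} over the points $w$ with $r(w)>0$. Indeed, for these points $Z\cap W\subseteq Z_1$, and each edge of $F_1$ has Euclidean length at most $2\sqrt k$. Hence
\[ |F_1|\,(R-2\sqrt k)^k\le3M^2\delta\vol(Z_1)\,(1+3/k)^kR^k, \]
which gives the stated bound.

To prove~\eqref{eq:window}, fix $w$ with $r>0$. By averaging, there is a \emph{target} $c\in D(w,R/k)$ with
\begin{equation}\label{eq:target}
\vol\bigl(Z\cap D(c,k^4)\bigr)\le\left(\frac{k^4}{R/k}\right)^kv=k^{-5k}v.
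\end{equation}

\emph{Step 1: moving the ends.}
Delete the $r$ edges from $H$. This leaves $r$ paths with $2r$ ends, where a one-vertex path has two ends at the same place. Apply the following operations, in any order, for as long as possible.
\begin{itemize}
\item \emph{Join.} If ends of two different paths are at distance at most $1-\eps$, connect them.
\item \emph{Shift.} Let $a$ be an end, and let $yy'$ be a tiny edge of $H$ that has not been deleted. Suppose that both $y$ and $y'$ are within distance $1-\eps$ of $a$ and within Euclidean distance $|a-c|-\eta$ of $c$. If $yy'$ lies on the same path as $a$, name its endpoints so that $y$ comes first when the path is read from $a$. Replace $yy'$ by $ay'$.
\end{itemize}
A shift produces the same number of disjoint paths and moves one end from $a$ to $y$. Each end starts within Euclidean distance $(1+1/k)R$ of $c$, and each shift brings it closer by at least $\eta$. So there are at most $4rk^{15}$ shifts, and at most $r$ joins. The $p$-th powers of the lengths of the added edges sum to at most $5rk^{15}\cdot k^{-16}\le r/4$. Also, all points within Euclidean distance $\sqrt k$ of an end lie in $W$.

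Suppose that $N$ paths remain. Link them into a Hamiltonian cycle with $N$ further edges, each of length at most $3R$. The $r$ edges deleted at the start have length at least $1$. By the minimality of $H$, the $p$-th powers of the lengths of the $N$ linking edges therefore sum to at least $3r/4$. In particular, if $N=1$, then the two ends are more than $1-\eps$ apart.

Let $Y$ consist of both ends if $N=1$, and of one end of each path otherwise. Then $Y$ is $(1-\eps)$-separated, and
\begin{equation}\label{eq:Y}
|Y|\ge2,\qquad r\le\tfrac43(3R)^p|Y|\le M|Y|.
\end{equation}

\emph{Step 2: the region in front of an end.}
For each tiny edge deleted by a shift, take a ball of radius $2\eta$ about one of its endpoints, and let $Q$ be the union of these balls. Then
\begin{equation}\label{eq:Q}
\vol(Q)\le4rk^{15}(2\eta)^k\vol(B),\qquad\text{so}\qquad \delta\vol(Q)\le\frac r{8M^2}
\end{equation}
by~\eqref{eq:delta}. If $z\notin Z\cup Q$, then some tiny edge that was never deleted has both endpoints within distance $2\eta$ of $z$, hence within Euclidean distance $2\sqrt k\,\eta$. Since no shift is possible, for every $a\in Y$ we have
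\begin{equation}\label{eq:stuck}
\|z-a\|\le1-\eps-2\eta\ \text{ and }\ |z-c|\le|a-c|-3\sqrt k\,\eta\quad\Longrightarrow\quad z\in Z\cup Q.
\end{equation}

\emph{Step 3: ends far from the target.}
Let $Y'=\{a\in Y:|a-c|\ge k^4\}$. Consider a point $q$ for which $Y_q=Y'\cap D(q,k^2)$ is nonempty, and put $u=(c-q)/|c-q|$. Let $a\in Y_q$ and
\[ z\in a+\tfrac\eps2u+(1-2\eps)B_u. \]
Then $\|z-a\|\le1-3\eps/2$, and so $|z-a|\le\sqrt k$. The unit vector $u_a=(c-a)/|c-a|$ satisfies $|u_a-u|\le2|a-q|/|a-c|\le2k^{-2}$. Therefore
\[ |z-c|\le|a-c|-\langle z-a,u_a\rangle+\frac{|z-a|^2}{2|a-c|}\le|a-c|-\frac\eps2+2k^{-3/2}+k^{-3}. \]
By~\eqref{eq:stuck}, $z\in Z\cup Q$. Lemma~\ref{lem:half} now gives
\[ (1-2\eps)^k|Y_q|\le4\delta\vol\bigl((Z\cup Q)\cap W\cap D(q,k^2+\sqrt k)\bigr). \]
Integrate over $q$. Since $(1+k^{-3/2})^k\le2$ and $8(1-2\eps)^{-k}\le M$, we obtain
\begin{equation}\label{eq:far}
|Y'|\le M\delta\,(v+\vol Q).
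\end{equation}

\emph{Step 4: ends near the target.}
The balls of radius $1/4$ about the points of $Y$ are disjoint, so $|Y\setminus Y'|\le G:=(5k^4)^k$. We show that either~\eqref{eq:window} holds or
\begin{equation}\label{eq:mostfar}
r\le2M|Y'|.
\end{equation}
If $r\ge2MG$, then~\eqref{eq:mostfar} follows from~\eqref{eq:Y}. If $r<2MG$ and $\delta v\ge G$, then~\eqref{eq:window} holds. It remains to consider $r<2MG$ and $\delta v<G$. Then $v<G\vol(B)$ by~\eqref{eq:delta}, and~\eqref{eq:target} and~\eqref{eq:Q} give
\[ \vol\bigl((Z\cup Q)\cap D(c,k^4)\bigr)\le\left((5/k)^k+8Mk^{15}(10/k)^k\right)\vol(B)<(8\sqrt k)^{-k}\vol(B). \]
Suppose that some $a\in Y\setminus Y'$ has $\|a-c\|\ge1/4$, and let $z_0$ be the point of the segment $ac$ at distance $1/4$ from $a$. Every $z\in z_0+(8\sqrt k)^{-1}B$ satisfies $\|z-a\|\le1/2$ and $|z-c|\le|a-c|-1/8$. By~\eqref{eq:stuck}, this ball lies in $(Z\cup Q)\cap D(c,k^4)$, which contradicts the volume bound.

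Thus all points of $Y\setminus Y'$ are within distance $1/4$ of $c$, so there is at most one of them. As $|Y|\ge2$, we have $|Y|\le2|Y'|$, and~\eqref{eq:mostfar} follows from~\eqref{eq:Y}.

Finally, \eqref{eq:mostfar}, \eqref{eq:far} and~\eqref{eq:Q} yield $r\le2M^2\delta v+r/4$, which implies~\eqref{eq:window}.
\end{proof}

The sets $Z_t$ for very different values of $t$ are disjoint, and this lets us sum over all scales. Put
\[ t_0=8^{-k}\quad\text{and}\quad\beta(K)=M^4\bigl(\delta\vol(K)+2^{-k}\bigr). \]

\begin{lemma}\label{lem:short}
If $X\subseteq K$, where $K$ is compact and convex and $\diam K\le1$, then
\[ \sum_{e\in H}\min\{\|e\|,t_0\}^k\le\beta(K). \]
\end{lemma}
\begin{proof}
Assume that $0\in K$. Let $t\le1$ range over the integer powers of $1+1/k$, so that the sets $F_t$ partition $H$. Write $V=\vol(K+3Rt_0B)$.

If $3Rt'\le\eta t$, then the edges of $F_{t'}$ are $t$-tiny, and no point of $Z_{t'}$ is $t$-bare. Hence each point lies in at most $O(k\log k)\le k^2$ of the sets $Z_t$. Moreover, $Z_t\subseteq K+3RtB$. By Lemma~\ref{lem:reroute}, the classes with $t\le t_0$ contribute at most $\mathrm ek^2M^3\delta V$.

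There are at most $3k^2$ classes with $t>t_0$. Since $(t_0/t)K\subseteq K$, each of them contributes
\[ t_0^k|F_t|\le M^3\delta\,(t_0/t)^k\vol(K+3RtB)\le M^3\delta V. \]
The whole sum is thus at most $6k^2M^3\delta V$.

The function $s\mapsto\vol(K+sB)$ is a polynomial with nonnegative coefficients, so $V\le\vol(K)+3Rt_0\vol(K+B)$. As $K+B\subseteq2B$, we get $\delta V\le\delta\vol(K)+3R\,2^{-k}$ from~\eqref{eq:delta}. The lemma follows.
\end{proof}

\subsection{Joining the paths greedily}\label{sec:greedy}

Let $X$ and $K$ be as in Lemma~\ref{lem:short}. Delete from $H$ all edges longer than $t_0$, or one arbitrary edge if there are none. Then repeatedly connect a closest pair of ends of different paths, until one path remains. This is Algorithm~1 of~\cite{BCD24}, started from the pieces of $H$.

Let $\ell_i$ be the length of the edge added when there are $i+1$ paths. The set of available pairs only shrinks, so $\ell_1\ge\ell_2\ge\cdots$. At the moment when there are $i+1$ paths, one end from each forms an $\ell_i$-separated set. Hence fewer than $P(K,t)$ of the numbers $\ell_i$ are at least $t$.

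\begin{lemma}\label{lem:greedy}
Let $t_0\le t_1\le1$. If the algorithm is stopped when no edge of length at most $t_1$ can be added, then the resulting paths have total cost at most
\[ \beta(K)+k\int_{t_0}^{t_1}t^kP(K,t)\,\frac{dt}t. \]
For $t_1=1$ the result is a Hamiltonian path.
\end{lemma}
\begin{proof}
For $\ell_i\le t_1$ we have $\ell_i^k=\min\{\ell_i,t_0\}^k+\int_{t_0}^{t_1}kt^{k-1}\mathbf 1[\ell_i\ge t]\,dt$. The number of added edges is at most the number of edges of $H$ longer than $t_0$. So the terms $\min\{\ell_i,t_0\}^k$, together with the cost of the retained edges, sum to at most $\beta(K)$ by Lemma~\ref{lem:short}. The integrals sum to at most the stated integral.
\end{proof}

\section{Hamiltonian cycles: asymptotic bounds in normed spaces}\label{sec:asymptotic}

We now prove Theorems~\ref{thm:main} and~\ref{thm:norms}. Sets with at most two points satisfy both upper bounds trivially.

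\paragraph{Proof of Theorem~\ref{thm:main}.}
The lower bound was noted in the introduction. Scale $K$ to have diameter $1$, so that $\Pi(K)\ge2$. Apply Lemma~\ref{lem:greedy} with $t_1=1$ and close the path by an edge of length at most $1$. Since $M^42^{-k}\le1$,
\begin{equation}\label{eq:twoterm}
S_k^{\HC}(K)\le1+\beta(K)+(k^2\log8)\,\Pi(K)\le3k^2\,\Pi(K)+M^4\delta\vol(K).
\end{equation}
By~\eqref{eq:delta}, $\delta\vol(K)\le\Pi(K)$, and the theorem follows. \qed

\paragraph{Proof of Theorem~\ref{thm:norms}.}
Let $K$ be the convex hull of $X$. The isodiametric inequality gives $\delta\vol(K)\le1$, so $\beta(K)\le2M^4=o(2^k)$. The set $K+\frac t2B$ has diameter at most $1+t$, and comparing volumes gives $t^kP(K,t)\le(1+t)^k$. By Lemma~\ref{lem:greedy},
\[ S_k^{\HC}(X)\le o(2^k)+k\int_{t_0}^1(1+t)^k\,\frac{dt}t. \]
The range $t\le1-k^{-1/2}$ contributes at most $3k^2(2-k^{-1/2})^k=o(2^k)$. The remaining range contributes at most $2^{k+1}/(1-k^{-1/2})$. Finally, all distances in $\{0,1\}^k$ equal $1$ in the maximum norm. \qed

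\section{Sets of unit diameter: the exact bound}\label{sec:simplex}

In this section the norm is Euclidean. Put
\[ \sigma=k^{-2/3}\quad\text{and}\quad\tau=\exp(-k^{1/4}). \]
The \emph{defect} of two distinct points $x,y$ is $1-|x-y|^2$. The \emph{defect matrix} $E$ of a set of diameter at most $1$ has the defects as its off-diagonal entries and zeros on the diagonal. Thus $I+E=(1-|x-y|^2)_{x,y}$.

\subsection{Preparation: nearly equilateral sets}

The first lemma is in the spirit of Sch\"utte's theorem on $k+2$ points in $\RR^k$~\cite{Sch63}.

\begin{lemma}\label{lem:defect}
Let $Y\subset\RR^k$ be a set of $n\ge k+2$ points with diameter at most $1$.
\begin{itemize}
\item[\rm(i)] The squares of the entries of $E$ sum to at least $n-k-1$.
\item[\rm(ii)] If $n=k+2$ and all pairs except possibly $\{x,x'\}$ have defect at most $s$, then $|x-x'|^2\le(k+1)s$.
\end{itemize}
\end{lemma}
\begin{proof}
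The vectors $\lambda\in\RR^Y$ with $\sum\lambda_y=0$ and $\sum\lambda_yy=0$ form a space of dimension at least $n-k-1$. On this space $\lambda^{T}(I+E)\lambda=2\left|\sum\lambda_yy\right|^2=0$. By the min-max principle, $E$ has at least $n-k-1$ eigenvalues that are at most $-1$. This gives~(i).

For~(ii), separate the two entries of $E$ indexed by $\{x,x'\}$ from the others. The operator norm of $E$ is then seen to be at most $1-|x-x'|^2+(k+1)s$, and we have shown that it is at least $1$.
\end{proof}

We need two bounds from the theory of sphere packings. Blichfeldt~\cite{Bli29} proved that
\begin{equation}\label{eq:blichfeldt}
\delta\vol(\tfrac12B)\le(k/2+1)\,2^{-k/2}.
\end{equation}
Let $A(n,\theta)$ be the largest number of unit vectors in $\RR^n$ with pairwise angles at least $\theta$. Kabatiansky and Levenshtein~\cite{KL78} proved that for fixed $0<\theta<\pi/2$,
\begin{equation}\label{eq:KL}
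\limsup_{n\to\infty}\frac{\log A(n,\theta)}n\le f(\theta):=(1+y)\log(1+y)-y\log y,\qquad y=\frac{1-\sin\theta}{2\sin\theta}.
\end{equation}

\begin{lemma}\label{lem:packing}
Let $Y\subset\RR^k$ be $t$-separated with diameter at most $1$, where $0<t\le\sqrt{1-\sigma}$. Then $t^k|Y|\le\exp(-k^{1/3}/4)$.
\end{lemma}
\begin{proof}
Write $n=|Y|$ and $s=1-t^2$. We distinguish three ranges.

First let $t\le0.1$. Lemma~\ref{lem:half}, the isodiametric inequality and~\eqref{eq:blichfeldt} give $t^kn\le(2k+4)(1.2/\sqrt2)^k$, which is exponentially small.

Next let $t\ge0.1$ and $s\ge10^{-3}$. By Jung's theorem, $Y$ lies in a ball of radius $1/\sqrt2$. Lifting this ball to a hemisphere in $\RR^{k+1}$ does not decrease distances, so $n\le A(k+1,\theta)$, where $\cos\theta=s$. Write $\cos\theta=2x/(1+x^2)$ with $0<x<1$. Then $y=x^2/(1-x^2)$ and $t^2=(1-x)^2/(1+x^2)$. Since $\log(1/x)\le(1-x^2)/(2x)$,
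\begin{align*}
f(\theta)+\log t&=\frac{2x^2}{1-x^2}\log\frac1x-\log(1+x)-\frac12\log(1+x^2)\\
&\le x-\log(1+x)-\frac12\log(1+x^2).
\end{align*}
The last expression vanishes at $0$ and has derivative $\frac x{1+x}-\frac x{1+x^2}<0$ on $(0,1)$, so it is negative. Divide the compact range of $t$ into finitely many short intervals. By~\eqref{eq:KL}, the continuity of $f$ and the monotonicity of $A(k+1,\theta)$ in $\theta$, the quantity $t^kn$ is exponentially small, uniformly in this range.

Finally let $\sigma\le s\le10^{-3}$. Here we use Alon's argument with entrywise powers~\cite{Alo09}. The matrix $I+E$ has rank at most $k+2$. Put $m=\lceil10ks^2\rceil$. The entrywise $m$-th power of $I+E$ has rank
\[ \rho\le\binom{k+1+m}m\le\left(\mathrm e\Bigl(1+\frac{k+1}m\Bigr)\right)^m\le(2s^2)^{-m}. \]
Its trace is $n$, and the squares of its entries sum to at most $n+n^2s^{2m}$. Applying the Cauchy--Schwarz inequality to its nonzero eigenvalues gives
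\[ n^2\le\rho\,(n+n^2s^{2m})\le\rho n+n^2/2. \]
Hence $n\le2\rho\le s^{-2m}$, and $\log n\le(20ks^2+2)\log(1/s)\le ks/4$. In the last step we used $20s\log(1/s)\le0.14$ and $2\log(1/s)\le0.1ks$. Since $t^k\le\mathrm e^{-ks/2}$, we get $t^kn\le\mathrm e^{-ks/4}\le\exp(-k^{1/3}/4)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every finite set $X\subset\RR^k$ of diameter at most $1$ can be partitioned into paths of total cost at most $\tau$, such that ends of different paths have defect less than $\sigma$.
\end{lemma}
\begin{proof}
For $|X|\le2$ this is immediate, since $(1-\sigma)^{k/2}\le\tau$. Otherwise let $K$ be the convex hull of $X$. By~\eqref{eq:blichfeldt} and the isodiametric inequality, $\beta(K)$ is exponentially small. Apply Lemma~\ref{lem:greedy} with $t_1=\sqrt{1-\sigma}$. By Lemma~\ref{lem:packing}, the cost is at most $\beta(K)+3k^2\exp(-k^{1/3}/4)\le\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simplex}}

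The regular unit simplex attains both bounds, and closing a path costs at most $1$. It therefore suffices to prove that $S_k^{\HP}(X)<k$ for every other set $X$ of diameter at most $1$. Take the partition from Lemma~\ref{lem:cover}, and let $n$ be the number of paths.

\paragraph{Case 1: $n\le k$.}
Joining the paths in any way gives $S_k^{\HP}(X)\le\tau+k-1<k$.

\paragraph{Case 2: $n\ge k+2$.}
We have $n<2k$, since otherwise Lemma~\ref{lem:defect}(i), applied to ends of $2k$ different paths, would give $k-1\le4k^2\sigma^2=4k^{2/3}$. Join the paths greedily, define $\ell_i$ as in Section~\ref{sec:greedy}, and put $s_i=1-\ell_i^2$.

For $i=k+j$ with $j\ge1$, apply Lemma~\ref{lem:defect}(i) to one end from each of the $i+1$ paths present when $\ell_i$ is chosen. This gives $j\le(2k)^2s_i^2$. Hence
\begin{equation}\label{eq:tail}
\sum_{i>k}\ell_i^k\le\sum_{i>k}\mathrm e^{-ks_i/2}\le\sum_{j\ge1}\mathrm e^{-\sqrt j/4}\le32.
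\end{equation}

We show that this excess is saved on the last $k$ edges. When $k+2$ paths remain, choose one end from each. All defects among these points are less than $\sigma$. The next $200$ joins involve at most $400$ of these paths. The chosen ends of the other paths are still ends of different paths afterwards, so their defects are at most $s_{k-199}$. By Lemma~\ref{lem:defect}(i),
\[ 1\le800(k+2)\sigma^2+(k+2)^2s_{k-199}^2. \]
The first term on the right tends to $0$, so $s_{k-199}\ge1/(2k)$. Thus $\ell_i^k\le\mathrm e^{-1/4}$ for the $200$ indices $k-199\le i\le k$. Together with~\eqref{eq:tail}, this gives
\[ S_k^{\HP}(X)\le\tau+32+k-200\,(1-\mathrm e^{-1/4})<k. \]

\paragraph{Case 3: $n=k+1$.}
Joining the paths in any way gives a path of cost at most $k+\tau$. In view of Cases~1 and~2, this bound holds for all sets of diameter at most $1$. By scaling,
\begin{equation}\label{eq:crude}
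S_k^{\HC}(X')\le2k\,(\diam X')^k\qquad\text{for every finite }X'\subset\RR^k.
\end{equation}

An edge of defect $s$ has cost $(1-s)^{k/2}\le1-s$. So if ends of two different paths have defect greater than $\tau$, we use the edge between them and obtain $S_k^{\HP}(X)<k$. Assume that all such defects are at most $\tau$. Apply Lemma~\ref{lem:defect}(ii) to the two ends of one nontrivial path and one end of each other path. It shows that the two ends are at distance at most $\sqrt{(k+1)\tau}\le1/2$. We can therefore close all the paths at an extra cost of at most $(k+1)2^{-k}\le\tau$.

Now $X$ is partitioned into sets $X_0,\ldots,X_k$ that carry Hamiltonian cycles of total cost at most $2\tau$. Let $s$ be the largest defect of two points in different sets $X_i$. A cycle can be opened into a path with any prescribed vertex as an end. Open two of the cycles at a pair of defect $s$, connect this pair, open the other cycles anywhere, and add $k-1$ more edges. This shows that
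\begin{equation}\label{eq:final}
S_k^{\HP}(X)\le k-s+\sum_{i=0}^kS_k^{\HC}(X_i).
\end{equation}
If $s>2\tau$, we are done. Let $s\le2\tau$. By Lemma~\ref{lem:defect}(ii), each $X_i$ has diameter at most $\sqrt{(k+1)s}$. If $s>0$, then~\eqref{eq:crude} bounds the sum in~\eqref{eq:final} by
\[ 2k(k+1)\bigl((k+1)s\bigr)^{k/2}<s, \]
and again $S_k^{\HP}(X)<k$. If $s=0$, then each $X_i$ is a single point and all distances in $X$ equal $1$. So $X$ is the vertex set of a regular unit simplex. \qed

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:simplex} has sharp consequences for other structures on the same points.

\begin{corollary}\label{cor:other}
Let $k\ge k_0$, and let $X\subset\RR^k$ be a finite set with at least two points and Euclidean diameter at most $1$.
\begin{itemize}
\item[\rm(i)] A minimum spanning tree of $X$ has cost at most $k$.
\item[\rm(ii)] If $d_x$ is the distance from $x$ to its nearest neighbor in $X$, then $\sum_xd_x^k\le k+1$.
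\item[\rm(iii)] If $|X|$ is even, then $X$ has a perfect matching of cost at most $(k+1)/2$.
\end{itemize}
The regular unit simplex attains the bounds in {\rm(i)} and {\rm(ii)}, and for odd $k$ also in {\rm(iii)}.
\end{corollary}
\begin{proof}
A Hamiltonian path is a spanning tree. The distance from $x$ to its successor on a cycle is at least $d_x$. An even cycle is the union of two perfect matchings.
\end{proof}

\paragraph{Spanning trees.}
For trees, the factor $2$ in Theorem~\ref{thm:norms} can be removed, and no assumption on the dimension is needed.

\begin{proposition}\label{prop:tree}
For every $k\ge1$ and every norm on $\RR^k$, a minimum spanning tree $T$ of a finite set $X$ of diameter at most $1$ satisfies $S_k(T)\le2^k-1$.
\end{proposition}
\begin{proof}
For $Y\subseteq X$ put $V_Y(t)=\vol(Y+\frac t2B)/\vol(\frac12B)$. List $0$, $1$ and the edge lengths of $T$ in increasing order, and let $t<t'$ be consecutive values. The components $Y$ of the forest formed by the edges of length at most $t$ are at mutual distance at least $t'$. So $V_X=\sum_YV_Y$ at both $t$ and $t'$.

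The Brunn--Minkowski inequality gives $V_Y(t')^{1/k}\ge V_Y(t)^{1/k}+t'-t$. Since $V_Y(t)\ge t^k$, it follows that $V_Y(t')-V_Y(t)\ge(t')^k-t^k$. The number of components is one more than the number of edges longer than $t$. Summing over the components and over all consecutive pairs gives $V_X(1)\ge1+S_k(T)$. By the isodiametric inequality, $V_X(1)\le2^k$.
\end{proof}

This suggests the following strengthening of Petty's theorem.

\begin{conjecture}
For every norm on $\RR^k$, every finite set $X$ of diameter at most $1$ satisfies $S_k^{\HC}(X)\le2^k$.
\end{conjecture}

\paragraph{Further improvement.}
Three questions remain. First, our proof of Theorem~\ref{thm:simplex} needs large $k$, and it leaves the question of~\cite{BCD24} open in low dimensions. Second, by~\eqref{eq:twoterm} the loss in Theorem~\ref{thm:main} is only $O(k^2)$ whenever $\delta\vol(K)\le M^{-4}\Pi(K)$. Is $S_k^{\HC}(K)/\Pi(K)$ always bounded by a polynomial in $k$, or even by a constant? Third, our construction starts from an optimal cycle for the exponent $p$. It would be useful to attain the same bounds by an efficient algorithm.

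\begin{thebibliography}{99}\small

\bibitem{Alo09} N. Alon, Perturbed identity matrices have high rank: proof and applications, \emph{Combin. Probab. Comput.} 18 (2009), 3--15.

\bibitem{BCD24} J. Balogh, F. C. Clemen, and A. Dumitrescu, On a traveling salesman problem for points in the unit cube, \emph{Algorithmica} 86 (2024); arXiv:2310.02839.

\bibitem{Bli29} H. F. Blichfeldt, The minimum value of quadratic forms, and the closest packing of spheres, \emph{Math. Ann.} 101 (1929), 605--608.

\bibitem{BM92} B. Bollob\'as and A. Meir, A travelling salesman problem in the $k$-dimensional unit cube, \emph{Oper. Res. Lett.} 11 (1992), 19--21.

\bibitem{Few55} L. Few, The shortest path and the shortest road through $n$ points, \emph{Mathematika} 2 (1955), 141--144.

\bibitem{FLLN11} S. Funke, S. Laue, Z. Lotker, and R. Naujoks, Power assignment problems in wireless communication: covering points by disks, reaching few receivers quickly, and energy-efficient travelling salesman tours, \emph{Ad Hoc Networks} 9 (2011), 1028--1035.

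\bibitem{Gor26} A. Gordeev, Bollob\'as--Meir TSP conjecture holds asymptotically, arXiv:2603.22010 (2026).

\bibitem{KL78} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Problems Inform. Transmission} 14 (1978), 1--17.

\bibitem{Mei87} A. Meir, A geometric problem involving the nearest neighbour algorithm, \emph{Oper. Res. Lett.} 6 (1987), 289--291.

\bibitem{Mor84} S. Moran, On the length of optimal TSP circuits in sets of bounded diameter, \emph{J. Combin. Theory Ser. B} 37 (1984), 113--141.

\bibitem{New82} D. J. Newman, \emph{A Problem Seminar}, Springer, New York, 1982.

\bibitem{Pet71} C. M. Petty, Equilateral sets in Minkowski spaces, \emph{Proc. Amer. Math. Soc.} 29 (1971), 369--374.

\bibitem{Pos76} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

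\bibitem{Sch63} K. Sch\"utte, Minimale Durchmesser endlicher Punktmengen mit vorgeschriebenem Mindestabstand, \emph{Math. Ann.} 150 (1963), 91--98.

\bibitem{Sek60} M. Sekanina, On an ordering of the set of vertices of a connected graph, \emph{Publ. Fac. Sci. Univ. Brno} 412 (1960), 137--142.

\end{thebibliography}

\end{document}
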